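\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\FPT}{{\sf FPT}}
\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}

\begin{document}
\title{Shortest Paths between Graph Colourings:\\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the $k$-colouring reconfiguration problem we must decide whether one proper $k$-colouring of a graph can be turned into another in at most $\ell$ steps, where a step changes the colour of one vertex and keeps the colouring proper. Johnson, Kratsch, Kratsch, Patel and Paulusma proved that for $k=3$ this can be done in linear time. We give a short, self-contained proof of their theorem. It rests on a single observation: if we count the colour changes at each vertex with signs, then the counts at the two ends of an edge differ by $0$ or $1$, in a direction determined by the initial colouring. We also give short proofs of their two results for $k\geq 4$, fixed-parameter tractability in $\ell$ and the conditional non-existence of a polynomial kernel.
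\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-colouring} of a graph $G=(V,E)$ assigns one of the colours $1,\ldots,k$ to each vertex, and is \emph{proper} if no edge has both ends coloured alike. The proper $k$-colourings are the vertices of the \emph{reconfiguration graph} $R_k(G)$, in which two colourings are adjacent when they differ on exactly one vertex. This paper is about distances in $R_k(G)$.

\medskip
\noindent
\textsc{$k$-Colouring Reconfiguration}

\smallskip
\noindent
\begin{tabular}{p{1.7cm}p{10cm}}
\textit{Instance}\,:& A graph $G$ with $n$ vertices and $m$ edges, proper $k$-colourings $\alpha$ and $\beta$ of $G$, and an integer $\ell\geq 1$.\\
\textit{Question}\,:& Are $\alpha$ and $\beta$ at distance at most $\ell$ in $R_k(G)$?
\end{tabular}

\subsection{General Motivation}

Finding a proper $3$-colouring is \NP-hard, yet Cereceda, van den Heuvel and Johnson~\cite{CHJ11} showed that reachability in $R_3(G)$ can be decided in polynomial time. For $k\geq 4$ reachability is PSPACE-complete~\cite{BC09}. The case $k=3$ has become the model for tractable recolouring problems~\cite{BMMN16,Wr20}, so it is useful to have a proof that shows directly why it is easy.

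\subsection{Our Results}

All three theorems below are due to Johnson, Kratsch, Kratsch, Patel and Paulusma~\cite{JKKPP16}; our contribution is the proofs. The main theorem, which answered a question from~\cite{CHJ11}, is proved in Section~\ref{s-poly}.

\begin{theorem}\label{t-ptime}
There is an $O(n+m)$-time algorithm for {\sc $3$-Colouring Reconfiguration}.
\end{theorem}

The proof in~\cite{JKKPP16} takes fourteen lemmas. It defines weights of edges, paths and cycles, and uses the invariance of cycle weights to develop relative and absolute heights on a spanning tree. It also determines the vertices that can never be recoloured, and follows rising and falling paths in each intermediate colouring.

We use none of this machinery. We orient $G$ once, according to $\alpha$, and never change the orientation. Properness then confines one integer per edge to $\{0,1\}$, and this single invariant replaces the weights and the lemmas relating them to heights. Shortest paths are built backwards from their last step, so the orientations of $\beta$ and of the intermediate colourings are never needed. What remains is two one-paragraph lemmas and a graph search.

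Sections~\ref{s-fpt} and~\ref{s-nokernel} treat the other two theorems and are independent of Section~\ref{s-poly}.

\begin{theorem}\label{t-fpt}
For every fixed $k\geq4$, there is an $O((2k\ell)^{\ell}\cdot\ell(n+m))$-time algorithm for {\sc $k$-Colouring Reconfiguration}.
\end{theorem}

Since $2k\ell\leq(k\ell)^{\ell+1}$, this implies the bound $O((k\ell)^{\ell^2+\ell}\cdot\ell n^2)$ of~\cite{JKKPP16}.

\begin{theorem}\label{t-ker}
Let $k\geq 4$ be fixed. Unless $\mathsf{NP\subseteq coNP/poly}$, {\sc $k$-Colouring Reconfiguration} has no polynomial kernel for the parameter $\ell$, even if $\alpha$ and $\beta$ differ on only two vertices.
\end{theorem}

\subsection{Related Work}

Several ingredients of Section~\ref{s-poly} are known. The orientation, and the fact that its directed cycles are frozen, come from~\cite{CHJ11}. Our signed counts equal the absolute heights of~\cite{JKKPP16} divided by $-2$. The resulting distance formula is implicit in that paper, and the use of a median is taken from it. Moving an extremal vertex among those farthest from their target is a standard step with height functions; it appears in Propp's work on orientations~\cite{Pr02} and, through rising paths, in~\cite{JKKPP16}.

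Wrochna~\cite{Wr20} finds shortest recolourings in polynomial time for homomorphisms to any $C_4$-free graph. He traces each vertex as a walk in the target graph and works in its fundamental groupoid; for a triangle, the reduced walk carries the same information as our count. Brewster, McGuinness, Moore and Noel~\cite{BMMN16} decide reachability for circular $(p,q)$-colourings with $p/q<4$, using cycle weights, strong components and topological sorting, but do not consider distances. Akitaya et al.~\cite{ADEHJL} give a short height-function argument for grids, where every $3$-colouring lifts to the integers and no vertex is frozen. Aichholzer et al.~\cite{ACHKMSV} compute the related vertex-flip distance between orientations in polynomial time.

Fixed-parameter tractability was obtained independently by Bonsma and Mouawad~\cite{BM14}; see also~\cite{BMNR14}. They first branch, guided by conflicts, on the colours that each vertex will use, and then on the order of the steps. Section~\ref{s-fpt} follows their idea of branching on conflicts, but needs only one stage. Section~\ref{s-nokernel} keeps the plan of the reduction in~\cite{JKKPP16}, and replaces its four-vertex selection gadget by a single vertex.

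\subsection{Definitions and Terminology}

A \emph{recolouring} from $c_0$ to $c_\ell$ of \emph{length} $\ell$ is a walk $c_0,\ldots,c_\ell$ in $R_k(G)$. Each of its $\ell$ \emph{steps} \emph{recolours} one vertex. Colourings in different components of $R_k(G)$ are at distance $\infty$. Running times refer to adjacency lists and unit-cost arithmetic on $O(\log n)$-bit integers. A \emph{polynomial kernel} is a polynomial-time reduction of a parameterized problem to itself in which the size and parameter of the output are polynomially bounded in the parameter of the input.

\section{A Linear-Time Algorithm for $k=3$}\label{s-poly}

In this section colours are residues modulo $3$. Lemmas~\ref{l-lower} and~\ref{l-upper} express the distance from $\alpha$ to $\beta$ as a minimum over certain integer functions on $V$. We then compute this minimum.

\subsection{Feasible Shifts}

As $\alpha$ is proper, every edge has exactly one orientation $u\to v$ with $\alpha(v)\equiv\alpha(u)+1 \pmod 3$. Let $D$ be the resulting digraph, and let $C$ be the set of vertices that lie on a directed cycle of $D$.

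A \emph{shift} is a function $x\colon V\to\Z$. We write $\|x\|=\sum_{v\in V}|x(v)|$, and $\alpha+x$ for the colouring $v\mapsto\alpha(v)+x(v) \bmod 3$. A shift $x$ is \emph{feasible} if
\begin{itemize}
\item[(F1)] $x(v)-x(u)\in\{0,1\}$ for every arc $u\to v$ of $D$, and
\item[(F2)] $x(v)=0$ for every $v\in C$.
\end{itemize}
Under $\alpha+x$, the colours of the ends of an arc $u\to v$ differ by $1+x(v)-x(u)$. Hence
\begin{equation}\label{eq-proper}
\alpha+x \text{ is proper} \iff x(v)-x(u)\not\equiv 2 \!\!\pmod 3 \ \text{ for every arc } u\to v .
\end{equation}
In particular, $\alpha+x$ is proper whenever $x$ is feasible.

\begin{lemma}\label{l-lower}
If there is a recolouring from $\alpha$ to $\beta$ of length $\ell$, then some feasible shift $x$ has $\alpha+x=\beta$ and $\|x\|\leq\ell$.
\end{lemma}

\begin{proof}
Each step adds $+1$ or $-1$ to the colour of one vertex. Let $x_i(v)$ be the sum, in $\Z$, of the amounts added at $v$ in the first $i$ steps. Then $\alpha+x_i$ is the colouring after $i$ steps, and $\|x_\ell\|\leq\ell$. For an arc $u\to v$, the integer $x_i(v)-x_i(u)$ starts at $0$, changes by at most $1$ in each step, and by~(\ref{eq-proper}) is never $-1$ or $2$. So every $x_i$ satisfies (F1). In particular $x_i$ never decreases along an arc, and so it is constant on each directed cycle. A step changes only one vertex, so this constant keeps its initial value $0$. Thus (F2) holds too, and we take $x=x_\ell$.
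\end{proof}

\begin{lemma}\label{l-upper}
If $x$ is a feasible shift, then there is a recolouring from $\alpha$ to $\alpha+x$ of length $\|x\|$.
\end{lemma}

\begin{proof}
We use induction on $\|x\|$, the case $x=0$ being trivial. Suppose that $x$ takes a positive value, and let $S$ be the set on which $x$ is maximum. By (F2), $S$ misses $C$, so $D[S]$ is acyclic and has a source $v$. Obtain $x'$ from $x$ by subtracting $1$ at $v$. An arc leaving $v$ ends in $S$, by (F1), so its difference in (F1) changes from $0$ to $1$. An arc entering $v$ starts outside $S$, so its difference changes from $1$ to $0$. As $v\notin C$, the shift $x'$ is feasible, and $\|x'\|=\|x\|-1$. Take a recolouring from $\alpha$ to $\alpha+x'$ of length $\|x'\|$ and finish by recolouring $v$. If $x\neq0$ takes no positive value, the argument is symmetric: let $S$ be the set on which $x$ is minimum, and add $1$ at a sink of $D[S]$.
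\end{proof}

\subsection{Computing the Distance}

\noindent
{\it Proof of Theorem~\ref{t-ptime}.}
The distance is the sum of the distances for the components of $G$, so we may assume that $G$ is connected. By Lemmas~\ref{l-lower} and~\ref{l-upper}, it equals
\[
\min\{\,\|x\| : x \text{ is feasible and } \alpha+x=\beta\,\},
\]
where the minimum of the empty set is $\infty$.

By a breadth-first search, find a shift $y$ with $\alpha+y=\beta$ as follows. At the root choose the value in $\{0,1,2\}$ with the required residue. When a new vertex is reached from $u$, choose the value in $\{y(u)-1,\,y(u),\,y(u)+1\}$ with the required residue. If $x$ is feasible and $\alpha+x=\beta$, then $y-x$ is everywhere a multiple of $3$ and changes by at most $2$ along each edge of the search tree, so it is constant. The only candidates are therefore the shifts $y-t$ with $t\in3\Z$, and all of these turn $\alpha$ into $\beta$.

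Condition (F1) does not depend on $t$, so if $y$ violates it the distance is $\infty$. Otherwise compute $C$, the union of the strong components of $D$ that have more than one vertex~\cite{Ta72}.
\begin{itemize}
\item If $C\neq\emptyset$, then (F2) determines $t$. The distance is $\|y-t\|$ if $y$ takes a single value $t\in3\Z$ on $C$, and is $\infty$ otherwise.
\item If $C=\emptyset$, then every candidate is feasible. The function $t\mapsto\sum_v|y(v)-t|$ is convex and is minimised over the reals at a median $\mu$ of the values $y(v)$. So the distance is the smaller of its values at $3\lfloor\mu/3\rfloor$ and $3\lceil\mu/3\rceil$.
\end{itemize}
As $|y(v)|\leq n+1$ for all $v$, counting sort finds $\mu$ in time $O(n)$. Everything else takes time $O(n+m)$. Finally, compare the distance with $\ell$.
\qed

\medskip
A shortest path can also be listed, in time $O(n+m+\|x\|)$, where $x$ is an optimal shift. Fix a topological order of $D-C$. For $j=\max x,\ldots,1$, subtract $1$ from the colours of the vertices with $x(v)\geq j$, in this order. Then, for $j=\min x,\ldots,-1$, add $1$ to the colours of those with $x(v)\leq j$, in the reverse order. These are the steps in the proof of Lemma~\ref{l-upper}, and they lead from $\beta$ back to $\alpha$. All the lists are built in one pass through the order, by putting each $v$ on its $|x(v)|$ lists.

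\section{An FPT Algorithm for $k\geq4$}\label{s-fpt}

A \emph{move} $(v,i)$ gives the vertex $v$ the colour $i$. A sequence of moves is a \emph{solution} if, applied to $\alpha$, it produces only proper colourings and ends at $\beta$. We find a solution by inserting moves one at a time.

\medskip
\noindent
{\it Proof of Theorem~\ref{t-fpt}.}
Build a search tree whose nodes are sequences of at most $\ell$ moves, with the empty sequence at the root. If a node $\sigma$ is a solution, answer yes. Otherwise either some edge $uv$ becomes monochromatic, and we put $W=\{u,v\}$, or some vertex $v$ ends with the wrong colour, and we put $W=\{v\}$. If $\sigma$ has fewer than $\ell$ moves, its children are the at most $2k\ell$ sequences obtained by inserting one move on a vertex of $W$ anywhere in $\sigma$. Answer no if no node is a solution.

Let $\tau$ be a solution with at most $\ell$ moves, and let $\sigma$ be a node that is a subsequence of $\tau$ but not a solution. The failure of $\sigma$ depends only on its moves on $W$, so $\tau$ has a further move on $W$. Hence some child of $\sigma$ is again a subsequence of $\tau$. Descending from the root in this way, we reach a solution. The tree has $O((2k\ell)^\ell)$ nodes, and each is built and tested in time $O(\ell(n+m))$.
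\qed

\section{A Kernelization Lower Bound for $k\geq4$}\label{s-nokernel}

An instance of {\sc Hitting Set} consists of a family $\F$ of subsets of a set $U$ and an integer $p$, and asks whether some set of at most $p$ elements meets every member of $\F$. As in~\cite{JKKPP16}, we start from the following result of Dom, Lokshtanov and Saurabh, which is usually phrased dually, for {\sc Set Cover}.

\begin{lemma}[\cite{DLS14}]\label{l-hitting}
Unless $\mathsf{NP\subseteq coNP/poly}$, {\sc Hitting Set} has no polynomial kernel for the parameter $|\F|+p$.
\end{lemma}

\noindent
{\it Proof of Theorem~\ref{t-ker}.}
We transform $(U,\F,p)$ in polynomial time into an equivalent instance $(G,\alpha,\beta,\ell)$ with $\ell$ polynomial in $|\F|+p$. This suffices by a standard argument. With $\ell$ in unary our problem is in \NP, so the output of a polynomial kernel could be reduced back to the \NP-complete {\sc Hitting Set}, giving the kernel that Lemma~\ref{l-hitting} excludes.

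\medskip
\noindent
\emph{Construction.}
Let $q=|\F|$; we may assume $q\geq1$. Among elements that lie in exactly the same sets keep only one, so that $|U|\leq2^q$. Then add elements that lie in no set until $|U|$ is the next power of two, say $|U|=2^{h-1}$ with $2\leq h\leq q+1$.

Let $T$ be a complete binary tree with leaf set $U$, together with a new root placed above its old root. Every path from the root to a leaf has $h$ non-leaf vertices. Colour the root $3$ and its only child $4$. Going downwards, give the two children of each further non-leaf vertex the two colours of $\{1,2,3,4\}$ that appear neither on it nor on its parent. The graph $G$ and the colouring $\alpha$ consist of the following.
\begin{enumerate}
\item A clique $u_1,\ldots,u_k$ with $\alpha(u_i)=i$. All vertices outside the clique are adjacent to $u_5,\ldots,u_k$.
\item A vertex for each $j\in U$, coloured like the leaf $j$ of $T$.
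\item For each $F\in\F$, a coloured copy $T_F$ of $T$, whose root is adjacent to $u_1$ and $u_2$. Its leaf $j$ is identified with the vertex $j$ if $j\in F$, and otherwise with the clique vertex of the same colour. We call the non-leaf vertices of $T_F$ \emph{inner}.
\item Adjacent vertices $s$ and $t$ with $\alpha(s)=1$ and $\alpha(t)=2$. The vertex $s$ is adjacent to $u_3$ and $u_4$, and $t$ is adjacent to $u_4$ and to all the roots.
\end{enumerate}
Obtain $\beta$ from $\alpha$ by exchanging the colours of $s$ and $t$. Both colourings are proper. Put $\ell=3+2(p+qh)$.

\medskip
\noindent
\emph{Completeness.}
Let $S$ be a hitting set with $|S|\leq p$. First give each $j\in S$ the colour of its grandparent in $T$. Next, for each $F$, climb $T_F$ from a leaf in $S\cap F$, giving each inner vertex on the way the original colour of its child on the path. Each such step is proper. Indeed, that child has already left the colour, and the parent (or $t$, at the root) is still unchanged. The other child, if there is one, has its own original colour or that of its grandparent. All roots now have colour $4$. Recolour $t$ with $3$, then $s$ with $2$, then $t$ with $1$. Finally undo the earlier steps in reverse order; this causes no conflict with $t$, as the roots use only the colours $3$ and $4$. We reach $\beta$ in $3+2(|S|+qh)\leq\ell$ steps.

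\medskip
\noindent
\emph{Soundness.}
Consider a recolouring from $\alpha$ to $\beta$ of length at most $\ell$. No clique vertex is ever recoloured. So all other vertices use only the colours $1,\ldots,4$, and moreover $s$ uses only $1,2$, the vertex $t$ only $1,2,3$, and the roots only $3,4$. When $s$ changes colour, $t$ has colour $3$. Hence at least three steps are spent on $s$ and $t$, and every root takes colour $4$ at some time.

Thus the child of each root is recoloured before that root is. If a non-root inner vertex is first recoloured before its parent, then it takes the original colour of one of its children, and that child must have been recoloured earlier. Descending in this way, we find in each $T_F$ a path of $h$ recoloured inner vertices followed by a recoloured leaf. This leaf is not in the clique, so it is an element of $F$. The recoloured elements of $U$ therefore form a hitting set $S$. Every recoloured vertex other than $s$ and $t$ must return to its original colour, and so costs at least two steps. Hence $3+2(|S|+qh)\leq\ell$, that is, $|S|\leq p$.
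\qed

\section{Conclusions}\label{sec:concl}

The distance between two $3$-colourings is the least norm of a feasible shift from one to the other, and on a connected graph that shift is determined up to an additive constant. The proof shows what is special about three colours: every step changes a colour by $\pm1$, so the difference along an edge cannot jump over a forbidden value. With four colours it can. Our arguments do not answer the question from~\cite{JKKPP16} of whether there is a single-exponential \FPT\ algorithm for $k\geq4$.

\end{document}
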